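\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\W}{\mathcal W}
\newcommand{\su}{\mathsf u}
\newcommand{\sB}{\mathsf b}

\title[Quadratic equations of absolute degree 0]{Quadratic equations of absolute degree 0\\ in free groups: the mixed cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a surface word in a free group $F$. Solutions of the equation $xyx^{\mp1}y^{-1}=vB^{m'}v^{-1}B^m$ correspond to maps with two roots from the torus or the Klein bottle to a closed surface. For $F$ of rank 2, $m=1$ and $m'=\pm1$, Gon\c calves, Kudryavtseva and Zieschang studied the existence of faithful and of non-faithful solutions of absolute degree 0, and left four ``mixed'' cases open. We give a necessary and sufficient condition on $v$ for every rank and all multiplicities. Apart from elementary exceptions, it says that $v=W(u,B^m)B^j$, where $u\in F$ has prescribed orientation character and $W$ belongs to an explicit family of two-letter words with four integer parameters. This settles all the mixed cases. In each of them we find the exact exponential growth rate of the set of solvable parameters, and deduce that solvability is not determined by the image of $v$ in any proper quotient of $F$.
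\end{abstract}

\maketitle

\section{Introduction}

Whether a given element of a free group is a commutator, or a product of two squares, can be read from its reduced form; see Wicks \cite{W1,W2}, and Culler \cite{Cu} and Comerford and Edmunds \cite{CE} for higher genus. It is a different problem to describe the solvable members of a family of equations whose right-hand side depends on a free parameter. Such families arise from maps between closed surfaces with prescribed roots. They were studied by Gon\c calves, Kudryavtseva and Zieschang \cite{GKZ01,GKZ02,GKZ}, and later, in positive degree, by Gon\c calves and Nasybullov \cite{GN}.

Let $F=\langle a_1,\dots,a_r\mid\ \rangle$, $r\ge2$, and $\varepsilon=\pm1$. Put $B=[a_1,a_2]\cdots[a_{r-1},a_r]$ if $\varepsilon=1$, and $B=a_1^2\cdots a_r^2$ if $\varepsilon=-1$, where $[g,h]=ghg^{-1}h^{-1}$. The \emph{orientation character} $w\colon F\to\{1,-1\}$ sends every $a_i$ to $\varepsilon$. For $\delta=\pm1$, non-zero integers $m,m'$ and a parameter $v\in F$, consider the equation
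\begin{equation}\label{eq:main}
xyx^{-\delta}y^{-1}=vB^{m'}v^{-1}B^{m}
\end{equation}
in the unknowns $x,y\in F$. A solution is \emph{faithful} if $w(x)=1$ and $w(y)=\delta$. Let $N$ be the normal closure of $B$, let $\pi=F/N$, and write $\bar g$ for the image of $g\in F$ in $\pi$. A solution defines a map from the torus ($\delta=1$) or the Klein bottle ($\delta=-1$) to the closed surface with fundamental group $\pi$. Its \emph{absolute degree} is that of this map.

The paper \cite{GKZ} treats solutions of absolute degree 0 for $r=2$, $m=1$, $m'=\pm1$. Its classification theorem decides their existence in terms of $\bar v$, except in four \emph{mixed} cases, where $\bar v$ does not suffice. For those it gives some solvable values of $v$, and necessary conditions coming from two derived equations. These conditions are not sufficient, and \cite[Section 6]{GKZ} records that the complete answer was not known for any mixed value of $\bar v$.

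Our aim is to give the complete answer. We define a set $\W_\delta$ of words $W(\su,\sB)$ in two letters, each given by four integers through a simple rule (Definition \ref{def:W}). In every mixed case, a faithful (resp.\ non-faithful) solution exists if and only if
\[
v=W(u,B)\,B^j\qquad\text{with}\qquad w(u)=\delta\quad(\text{resp. } w(u)=-\delta),
\]
for some $u\in F$, $j\in\ZZ$ and some $W\in\W_\delta$ with an even number of letters $\su^{\pm1}$ (Theorem \ref{thm:mixed}). This is a special case of Theorem \ref{thm:main}, which decides the existence of solutions of absolute degree 0 of \eqref{eq:main} for all $r$, $m$ and $m'$. For $r\ge3$ there are no other solutions.

The description is precise enough for counting. Over a given mixed value of $\bar v$, the number of solvable $v$ of length at most $L$ is $3^{L/\kappa+O(\log L)}$, where $\kappa\ge2$ is an explicit power of 2 (Theorem \ref{thm:growth}). Consequently, no condition on the image of $v$ in a proper quotient of $F$ is both necessary and sufficient (Corollary \ref{cor:quot}). The derived equations of \cite{GKZ} are conditions of this kind.

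The same words tell which commutators $[v,b^{-1}]$, with $b$ a free generator, are products of two squares (Corollary \ref{cor:squares}). Earlier results on this question include those of Lyndon and Newman \cite{LN} on $[a,b]$ and of Sarkar \cite{Sa} on $[a^k,b^l]$, and an example of Comerford and Edmunds \cite[Section 4]{CE}. Commutators with essentially different solutions were found by Lyndon and Wicks \cite{LW}; see also Bestvina and Feighn \cite{BF}.

The proof has two steps. We first show that a solution of absolute degree 0, elementary cases aside, kills a non-separating simple closed curve on the source surface with the two roots removed. This uses transversality as in Culler \cite{Cu}, and is in the spirit of Gabai's simple loop theorem \cite{Ga}. We then put the arc joining the roots in normal position with respect to that curve. For the torus, a normal form of this kind is familiar from the theory of $(1,1)$-knots; see Choi and Ko \cite{CK}, who also read words from it, and Rasmussen \cite{Ra}. We prove the version that we need for both surfaces.

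Section \ref{sec:known} recalls the results of \cite{GKZ}. Section \ref{sec:words} introduces the words and relates them to arcs, and Section \ref{sec:class} proves the classification. Section \ref{sec:mixed} applies it to the mixed cases, and Section \ref{sec:table} collects the answers in a table.

\section{Known results on equations with two roots}\label{sec:known}

A solution $(x,y)$ of \eqref{eq:main} has absolute degree 0 if and only if the subgroup $\langle\bar x,\bar y\rangle$ of $\pi$ is cyclic, possibly trivial \cite[Propositions 3.7(C) and 3.8(A)]{GKZ}. The reader may take this as the definition. The subgroup is always virtually abelian, so it is always cyclic when $r\ge3$. Since $B$ is not a proper power, we also have
\begin{equation}\label{eq:mal}
gB^kg^{-1}=B^l,\quad k\ne0\qquad\Longrightarrow\qquad g\in\langle B\rangle,\quad k=l .
\end{equation}

For $r=2$ we use the basis $\alpha,\beta$ of \cite{GKZ}, in which $B=\alpha\beta\alpha^{-\varepsilon}\beta^{-1}$, $w(\alpha)=1$ and $w(\beta)=\varepsilon$. The cases left open by \cite[Theorem 3.14]{GKZ} all have $m=1$, $m'=-1$. With the labels of that theorem, and with $i,k\in\ZZ$, they are:
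\begin{itemize}
\item[(2d)] $\delta=1$, $\varepsilon=-1$, $\bar v=\bar\beta^{2k}$, non-faithful solutions;
\item[(3c)] $\delta=-1$, $\varepsilon=1$, $\bar v=\bar\alpha^{2i}\bar\beta^{2k}$, non-faithful solutions;
\item[(4c)] $\delta=\varepsilon=-1$, $\bar v=\bar\beta^{2k}$, faithful solutions;
\item[(4g)] $\delta=\varepsilon=-1$, $\bar v=\bar\alpha^{2i}\bar\beta^{4k}$, non-faithful solutions.
\end{itemize}
In each of these \emph{mixed cases} we call $v$ \emph{solvable} if \eqref{eq:main} has a solution of the indicated kind. Every such solution has absolute degree 0 \cite[Corollary 3.11]{GKZ}. The two derived equations \cite[Section 5]{GKZ} depend only on the class of $v$ modulo $[N,N]$.

\section{Words of simple arcs on the torus and the Klein bottle}\label{sec:words}

\subsection{The words $W_\delta(p,t,t',s)$}

Let $\Phi=\langle\su,\sB\mid\ \rangle$. For a reduced word $W\in\Phi$, let $n(W)$ be the number of its letters $\su^{\pm1}$, and let $|W|_\su$ be the exponent sum of $\su$.

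\begin{Def}\label{def:W}
Let $p,t,t'\ge0$ be integers, $n=2p+1+t+t'$ and $s\in\ZZ/n$. Form the graph with vertices $i^+,i^-$, $i\in\ZZ/n$, and the following oriented labelled edges:
\[
\begin{array}{lll}
\text{(a)}& i^+\xrightarrow{\ \su\ }(s-\delta i)^-, & i\in\ZZ/n;\\[2pt]
\text{(b)}& j^+\xrightarrow{\ \sB\ }(-j)^+\quad\text{and}\quad(-j)^-\xrightarrow{\ \sB\ }j^-,\qquad & 1\le j\le p;\\[2pt]
\text{(c)}& (p+j)^-\xrightarrow{\ 1\ }(p+t+1-j)^+, & 1\le j\le t;\\[2pt]
\text{(d)}& (-p-j)^-\xrightarrow{\ \sB\ }(-p-t'-1+j)^+, & 1\le j\le t'.
\end{array}
\]
Each vertex lies on one edge of type (a), and each vertex other than $0^\pm$ lies on exactly one more edge. So the component of $0^+$ is a path ending at $0^-$. Let $W_\delta(p,t,t',s)$ be the product of the labels along this path, a label being inverted when its edge is traversed backwards. The set $\W_\delta$ consists of all these words and the empty word $1$. In subscripts we write $\delta$ as a sign.
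\end{Def}

\begin{Ex}\label{ex:words}
Following the path gives, for $k\ge1$,
\begin{align*}
W_\delta(0,1,0,1)&=\su^2, & W_\delta(1,1,0,3)&=\su\sB\su^{-2}\sB^{\delta}\su,\\
W_+(0,k-1,0,1)&=\su^k, & W_-(1,1,0,1)&=\su\sB^{-1}\su^{-2}\sB\su,\\
W_-(0,k,k-1,k)&=(\su^2\sB)^{k-1}\su^2, & W_-(1,2,1,3)&=\su^2\sB\su^{-1}\sB^{-1}\su^{-1}\sB\su^2 .
\end{align*}
\end{Ex}

\begin{Lem}\label{lem:words}
Let $1\ne W\in\W_\delta$.

{\rm(A)} The word $W$ begins and ends with $\su$. Two consecutive letters $\su^{\pm1}$ of opposite signs are separated by $\sB^{\pm1}$. Two of the same sign form a subword $(\su\su)^{\pm1}$ or $(\su\sB\su)^{\pm1}$.

{\rm(B)} The word $W$ comes from a connected graph. For such a graph $n=n(W)$, and $2p,t,t'$ are the numbers of the three kinds of consecutive pairs in {\rm(A)}. In particular, at most $n^3$ words of $\W_\delta$ have $n(W)=n$.

{\rm(C)} If $\delta=-1$, then $W$ contains neither $(\su\su\su)^{\pm1}$ nor $(\su\sB\su\sB\su)^{\pm1}$.
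\end{Lem}

\begin{proof}
(A) Edges of type (a) alternate along the path with edges of the other types. The three kinds of pairs correspond to the types (b), (c) and (d).

(B) Delete the components which are cycles. The edges (a) show that equally many vertices $i^+$ and $i^-$ remain. Hence equally many edges (b) remain on the two sides. Renumber the remaining vertices in cyclic order, keeping $0^\pm$. The edges (b)--(d) again have the stated form. So do the edges (a), because they still reverse ($\delta=1$) or preserve ($\delta=-1$) the cyclic order. The other assertions follow from the proof of (A).

(C) All edges of type (c) have the form $i^-\to(\omega-i)^+$ for one constant $\omega$, and likewise for type (d). Such an edge, followed by an edge (a), leads from $i^-$ to $(s+\omega-i)^-$. Doing this twice with the same type leads back to $i^-$, which cannot happen on a path.
\end{proof}

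\subsection{Relation with simple arcs}

Let $M$ be the torus ($\delta=1$) or the Klein bottle ($\delta=-1$) with two holes, bounded by circles $C_0$ and $C_1$. Fix a base point $P\in C_0$, an orientation of $C_0$, and a simple arc $\gamma$ from $P$ to $C_1$. These data are unique up to homeomorphism. A regular neighbourhood of $C_0\cup\gamma\cup C_1$ is a disk with two holes, and we orient $C_1$ coherently with $C_0$ in it. Let $d_0,d_1\in G=\pi_1(M,P)$ be the classes of $C_0$ and $\gamma C_1\gamma^{-1}$. Then
\[
G=\langle\xi,\eta,d_0,d_1\mid\xi\eta\xi^{-\delta}\eta^{-1}=d_1d_0\rangle ,
\]
and the orientation character $w_M$ of $M$ sends $\eta$ to $\delta$ and the other generators to $1$. A solution of \eqref{eq:main} is thus the same as a homomorphism $h\colon G\to F$ with
\[
h(d_0)=B^m,\qquad h(d_1)=vB^{m'}v^{-1},
\]
where $x=h(\xi)$ and $y=h(\eta)$. It is faithful if and only if $wh=w_M$.

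A \emph{cut system} consists of a two-sided non-separating simple closed curve $c$ in the interior of $M$ and a simple arc $e$ from $C_0\setminus\{P\}$ to $C_1$, disjoint from $c$. Both are given co-orientations. Record the crossings of a loop with $c$ by $\su^{\pm1}$ and those with $e$ by $\sB^{\pm1}$. This defines an epimorphism $\phi\colon G\to\Phi$.

Cutting $M$ along $c$ gives an annulus with two holes. Cutting further along $e$ gives an annulus with one hole, whose fundamental group is generated by two loops parallel to $c$. By van Kampen's theorem, $\ker\phi$ is the normal closure of $c$. An orientation of the annulus is multiplied by $\delta$ across $c$, so
\begin{equation}\label{eq:or}
w_M(g)=\delta^{|\phi(g)|_\su},\qquad g\in G.
\end{equation}

\begin{Pro}\label{pro:arcs}
Consider the following condition on a cut system and a word $W\in\W_\delta$:
\begin{equation}\label{eq:read}
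\phi(d_0)=\sB,\qquad\phi(d_1)=W\,\sB^{-\delta^{n(W)}}\,W^{-1}.
\end{equation}

{\rm(A)} For every $W\in\W_\delta$, some cut system satisfies \eqref{eq:read}.

{\rm(B)} Every two-sided non-separating simple closed curve in $M$ is isotopic to the curve $c$ of a cut system satisfying \eqref{eq:read} for some $W\in\W_\delta$.
\end{Pro}

\begin{proof}
(A) For $W=1$, take $c$ disjoint from $\gamma$ and $e$ parallel to $\gamma$.

Let $W=W_\delta(p,t,t',s)$. Represent an annulus as a horizontal strip with its vertical sides identified. Make a hole $C_0$ near the top and a hole $C_1$ near the bottom. Mark the points $i^-$ on the bottom from left to right, and the points $i^+$ on the top from right to left. Draw the following disjoint arcs:
\begin{itemize}
\item a short arc from $P\in C_0$ to $0^+$, and a short arc from $0^-$ to $C_1$;
\item the edges (b), as $p$ nested caps around $C_0$ and $p$ nested caps around $C_1$;
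\item the edges (c) and (d), as two bands of parallel arcs from the bottom to the top.
\end{itemize}
Going to the right from the caps around $C_1$, one meets the band (c), then the caps around $C_0$, then the band (d).

Glue the top to the bottom by a homeomorphism sending $i^+$ to $(s-\delta i)^-$. It preserves the left-to-right direction if $\delta=1$ and reverses it if $\delta=-1$, so the resulting surface is $M$. Let $c$ be the glued circle, co-oriented upwards. The drawn arcs form a simple arc $\gamma$ from $P$ to $C_1$ and possibly some closed curves, which we discard.

Let $e$ start on $C_0$, go down across the upper caps, to the right across the band (d), and down across the lower caps to $C_1$. Orient $C_0$ anticlockwise, and co-orient $e$ so that $\phi(d_0)=\sB$. Then $e$ is crossed positively by a cap traversed from left to right, and by an arc (d) traversed upwards. These are the orientations in Definition \ref{def:W}, so $\gamma$ reads the word $W$. An anticlockwise loop around $C_1$ reads $\sB^{-1}$. The orientation carried along $\gamma$ is multiplied by $\delta$ at each of the $n(W)$ crossings with $c$. This gives \eqref{eq:read}.

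(B) Isotope the curve to a curve $c$ transverse to $\gamma$ with the least possible number $n$ of intersection points. If $n=0$, take $e$ parallel to $\gamma$ and $W=1$.

Let $n>0$, and cut along $c$. We obtain an annulus with two holes, with $n$ marked points on each of its two sides. The arc $\gamma$ falls into a first piece starting on $C_0$, a last piece ending on $C_1$, and $n-1$ other pieces. Call \emph{top} the side on which the first piece ends, and orient the annulus so that $C_0$ runs anticlockwise.

Call a piece a \emph{cap} if both its ends lie on one side. A cap cuts off a disk from the annulus with the holes filled in. This disk contains a hole, since otherwise an innermost such disk would allow us to reduce $n$. If it contains $C_0$, then it contains the first piece, so the cap is based on the top. In the same way, a cap around $C_1$ is based on the side met by the last piece.

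Suppose that the last piece meets the top. Then there are no caps on the bottom, and the top has at least two more marked points than the bottom. This is impossible, so the last piece meets the bottom. It follows that the upper caps are nested around $C_0$ alone, and the lower caps around $C_1$ alone. Counting marked points shows that there is the same number $p$ of each.

The remaining $n-2p-1$ pieces run from the bottom to the top, and are disjoint. Going to the right from $C_1$, let $t$ of them be met before reaching $C_0$, and let $t'$ be the number of the others. The annulus with its pieces is then homeomorphic to the one drawn in (A). The gluing matches the marked points, and it preserves the left-to-right direction exactly when $\delta=1$. Hence it sends $i^+$ to $(s-\delta i)^-$ for some $s$. Choosing $e$ as in (A) gives \eqref{eq:read} with $W=W_\delta(p,t,t',s)$.
\end{proof}

\section{Solutions of absolute degree 0}\label{sec:class}

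\subsection{A simple curve in the kernel}

\begin{Lem}\label{lem:fold}
Let $b_0,b_1$ be members, possibly equal, of a basis of a finitely generated free group $K$. Let $h\colon G\to K$ send $d_0$ and $d_1$ to conjugates of $b_0^{m}$ and $b_1^{m'}$, where $m,m'\ne0$. Then at least one of the following holds:
\begin{itemize}
\item[(i)] $h$ kills a two-sided non-separating simple closed curve;
\item[(ii)] $\delta=-1$, and $h(G)$ lies in a conjugate of $\langle b_0\rangle$;
\item[(iii)] $\delta=-1$, both $m$ and $m'$ are even, and $h$ sends some orientation-reversing loop into a conjugate of $\langle b_0\rangle$.
\end{itemize}
\end{Lem}

\begin{proof}
Represent $h$, up to conjugation, by a map $f$ from $M$ to the bouquet of circles corresponding to the basis. We may assume that $f|_{C_i}$ is a covering of the circle $b_i$, and that $f$ is transverse to the midpoint $z_i$ of that circle, for $i=0,1$. The components of $f^{-1}(z_0)\cup f^{-1}(z_1)$ are co-oriented arcs and closed curves.

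\emph{Case 1: none of these arcs joins $C_0$ to $C_1$.} Then the $|m|$ ends on $C_0$ are joined in pairs, and so are the $|m'|$ ends on $C_1$. Thus $m$ and $m'$ are even. Take an arc with both ends on $C_0$. Since $f|_{C_0}$ is a covering, $C_0$ crosses the arc in the same direction, relative to its co-orientation, at both ends. Therefore the arc and a segment of $C_0$ form a one-sided loop. This loop is mapped into the circle $b_0$, which gives (iii).

\emph{Case 2: one of these arcs, say $e$, joins $C_0$ to $C_1$.} Then $b_0=b_1$, and $f$ maps $C_0\cup e\cup C_1$ into the circle $b_0$. Let $Y$ be a regular neighbourhood of this union. The closure $Z$ of $M\setminus Y$ is a torus or a Klein bottle with one hole. Move the base point to $Y\cap Z$ and conjugate $h$ so that $h(\pi_1Y)\subset\langle b_0\rangle$. The images $x',y'$ of canonical generators of $\pi_1Z$ satisfy
\[
x'y'x'^{-\delta}y'^{-1}=b_0^{k}\qquad\text{for some }k\in\ZZ.
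\]

Suppose that $k=0$. If $\delta=1$, then $x'$ and $y'$ generate a cyclic group. So $h|_{\pi_1Z}$ factors through $H_1(Z)=\ZZ^2$ and kills a primitive class there. This class is represented by a non-separating simple closed curve. If $\delta=-1$, then $x'$ is conjugate to its inverse, whence $x'=1$. The corresponding generator is a two-sided non-separating simple closed curve. In both cases (i) holds.

Suppose that $k\ne0$. Taking exponent sums of $b_0$ shows that $\delta=-1$ and that $k$ is even. The relation becomes $(x'y')^2(y'^{-1})^2=(b_0^{k/2})^2$. By Lyndon's theorem \cite{L}, elements of a free group with $g_1^2g_2^2=g_3^2$ commute with each other. Hence $x',y'\in\langle b_0\rangle$, and (ii) holds.
\end{proof}

\subsection{The classification}

\begin{Thm}\label{thm:main}
Let $r\ge2$, $\delta,\varepsilon\in\{1,-1\}$, $m,m'\ne0$ and $v\in F$.

{\rm(A)} The equation \eqref{eq:main} has a faithful solution of absolute degree $0$ if and only if
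\begin{equation}\label{eq:crit}
v=W(u,B^m)\,B^j\qquad\text{and}\qquad m'=-\delta^{n(W)}m
\end{equation}
for some $W\in\W_\delta$, $j\in\ZZ$ and $u\in F$ with $w(u)=\delta$.

{\rm(B)} It has a non-faithful solution of absolute degree $0$ if and only if one of the following holds:
\begin{itemize}
\item \eqref{eq:crit} is satisfied for some $W\in\W_\delta$, $j\in\ZZ$ and $u\in F$ with $w(u)=-\delta$;
\item $\delta=-1$, and $m,m'$ are both even;
\item $\delta=-1$, $m+m'$ is even, and $v\in\langle B\rangle$.
\end{itemize}

{\rm(C)} If $m$ is odd and $v\notin\langle B\rangle$, then every solution of absolute degree $0$ has the form $h=\psi\phi$. Here $\phi$ comes from a cut system satisfying \eqref{eq:read}, and $\psi\colon\Phi\to F$ sends $\su\mapsto u$, $\sB\mapsto B^m$, with $W$ and $u$ as in \eqref{eq:crit}.
\end{Thm}

\begin{proof}
\emph{Step 1: sufficiency.} Assume \eqref{eq:crit}. Take $\phi$ from Proposition \ref{pro:arcs}(A), define $\psi$ as in (C), and put $h=\psi\phi$. By \eqref{eq:read}, $h(d_0)=B^m$ and $h(d_1)=vB^{m'}v^{-1}$, so $h$ is a solution. It has absolute degree 0, since $\bar x,\bar y\in\langle\bar u\rangle$. We have $wh(g)=w(u)^{|\phi(g)|_\su}$ for $g\in G$, and $\phi$ is onto. Comparing with \eqref{eq:or}, we see that
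\begin{equation}\label{eq:faith}
\psi\phi\text{ is faithful}\iff w(u)=\delta .
\end{equation}

In the last two cases of (B), the right-hand side of \eqref{eq:main} equals $g_1^2g_2^2$ with $g_1,g_2\in N$. Then $x=g_1g_2$, $y=g_2^{-1}$ is a non-faithful solution of absolute degree 0.

\emph{Step 2: passing to a covering.} Let $h$ be a solution of absolute degree 0. Let $\Sigma$ be the compact surface with fundamental group $F$ and one boundary circle, representing $B$. Let $\tilde\Sigma$ be its covering corresponding to the preimage in $F$ of $\langle\bar x,\bar y\rangle$. This preimage contains $N$ and $h(G)$. It has infinite index, because $\pi$ is not virtually cyclic. Hence $\tilde\Sigma$ has infinitely many boundary circles, each covering $\partial\Sigma$ once.

Lift $x$, $y$ and $v$ to paths starting at the base point of $\tilde\Sigma$. Choose a compact connected $\pi_1$-injective subsurface $S\subset\tilde\Sigma$ containing these paths, the one or two boundary circles through the ends of the lift of $v$, and one further boundary circle of $\tilde\Sigma$. Then $h(G)\subset K:=\pi_1S$. Because of the further circle, the first one or two circles represent conjugates of members $b_0,b_1$ of a basis of $K$. Both $b_0$ and $b_1$ are conjugate to $B$ in $F$. Lemma \ref{lem:fold} therefore applies to $h\colon G\to K$.

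\emph{Step 3: the three alternatives.} In case (iii) of the lemma, $\delta=-1$ and $m,m'$ are even. An orientation-reversing loop is sent into $N$, so the solution is non-faithful.

In case (ii), $\delta=-1$ and $h(G)$ lies in a conjugate of $\langle B\rangle$. It contains $B^m$ and $vB^{m'}v^{-1}$, so \eqref{eq:mal} gives $x,y,v\in\langle B\rangle$. The equation becomes $x^2=B^{m+m'}$, and $m+m'$ is even. The solution is non-faithful, as $w(y)=1$.

In case (i), apply Proposition \ref{pro:arcs}(B) to the curve killed by $h$. Since $\ker\phi$ is the normal closure of this curve, $h=\psi\phi$ for some $\psi\colon\Phi\to F$. Put $u=\psi(\su)$. By \eqref{eq:read}, $\psi(\sB)=B^m$ and
\[
vB^{m'}v^{-1}=W(u,B^m)\,B^{-\delta^{n(W)}m}\,W(u,B^m)^{-1}.
\]
Now \eqref{eq:mal} yields \eqref{eq:crit}, and \eqref{eq:faith} gives the value of $w(u)$. This proves necessity in (A) and (B). Under the hypotheses of (C), only case (i) can occur.
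\end{proof}

The argument also applies to words $B$ which are not surface words. The hypothesis below holds if $B$ is primitive, and also if $B$ has primitivity rank at least 3 in the sense of Puder \cite{Pu}.

\begin{Cor}\label{cor:squares}
Let $F$ be any free group, and let $1\ne B\in F$ be primitive in every subgroup of rank at most $2$ which contains it. Then $[v,B^{-1}]$ is a product of two squares if and only if $v=W(u,B)B^j$ for some $u\in F$, $j\in\ZZ$ and $W\in\W_-$ with $n(W)$ even.
\end{Cor}

\begin{proof}
Since $xyxy^{-1}=(xy)^2y^{-2}$, we are considering \eqref{eq:main} with $\delta=-1$, $m=1$, $m'=-1$. Sufficiency is proved as in Step 1 above.

Conversely, let $(x,y)$ be a solution. The free group $K=\langle x,y,v,B\rangle$ is a quotient of the fundamental group of the closed non-orientable surface of genus 4. Such a free quotient has rank at most 2; see \cite[Chapter I, Proposition 7.13]{LS} or \cite[proof of Proposition 3.8]{GKZ}. So $B$ is primitive in $K$, and Lemma \ref{lem:fold} applies with $b_0=b_1=B$. The hypothesis implies that $B$ is not a proper power, so \eqref{eq:mal} holds. Case (iii) is excluded, case (ii) gives the assertion with $W=1$, and case (i) is treated as in Step 3.
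\end{proof}

\section{Applications to the mixed cases}\label{sec:mixed}

From now on $r=2$, $m=1$, $m'=-1$, and $|g|$ is the length of $g$ in $\alpha,\beta$.

\subsection{The criterion}

\begin{Thm}\label{thm:mixed}
In a mixed case, $v$ is solvable if and only if $v=W(u,B)B^j$, where $j\in\ZZ$, $W\in\W_\delta$, $n(W)$ is even, and $u\in F$ satisfies
\[
w(u)=-1\ \text{ in the cases {\rm(2d), (4c)}},\qquad w(u)=1\ \text{ in the cases {\rm(3c), (4g)}}.
\]
\end{Thm}

\begin{proof}
Apply Theorem \ref{thm:main}. The second case of its part (B) does not occur, and the third is covered by $W=1$, $u=1$. For $\delta=-1$, the condition $m'=-\delta^{n(W)}m$ says that $n(W)$ is even. For $\delta=1$ that condition is empty, but $n(W)$ is even because $w(v)=1$ and $w(u)=-1$.
\end{proof}

\subsection{Recovering $u$ from $v$}

Let $v=W(u,B)B^j$ be as in Theorem \ref{thm:mixed}, with $v\notin\langle B\rangle$. Then $H=\langle u,B\rangle$ is free with basis $u,B$. Any other basis $u_0,B$ satisfies $u\in\langle B\rangle u_0^{\pm1}\langle B\rangle$, by Nielsen's description of the bases of a free group of rank 2. After inverting $u_0$ if necessary, we therefore have
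\begin{equation}\label{eq:u0}
v=B^{i}\,W(u_0B^l,B)\,B^{j'}\qquad\text{for some }i,l,j'\in\ZZ .
\end{equation}
Conversely, \eqref{eq:u0} has the form required by Theorem \ref{thm:mixed}, with $u=B^iu_0B^{l-i}$, and $w(u)=w(u_0)$.

By Lemma \ref{lem:words}(A), no letters $u_0^{\pm1}$ cancel in \eqref{eq:u0}. Let $\sigma$ be the number of maximal powers of $u_0$ in the resulting reduced word in $u_0,B$. Since $n(W)$ is even and $W$ begins and ends with $\su$, two consecutive letters $u_0^{\pm1}$ have the same sign. The power of $B$ between them is $B^{\pm l}$ or $B^{\pm(l+1)}$.

Let $\Gamma$ be the Stallings graph \cite{St} of $H$, the folded graph labelled by $\alpha,\beta$ whose based loops represent $H$. Let $C\subset\Gamma$ be the image of the loop $B$, and let $E$ be the number of edges outside $C$.

\begin{Lem}\label{lem:graph}
If $E=0$, then $\Gamma$ is one of the finitely many quotients of a cycle of length $4$ labelled by $B$. If $E>0$, the following hold.

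{\rm(A)} $C$ is a circle of length $4$. The graph $\Gamma$ is obtained from it by attaching either an arc with both ends on $C$, or a stem ending in a loop.

{\rm(B)} For the basis $u_0,B$ given by a maximal tree of $\Gamma$, one has $|v|\ge E\cdot\min\{n(W),2\sigma\}$.

{\rm(C)} $H=\langle v_1v_2^{-1},B\rangle$, where $v_1$ is an initial segment of $v$, and $v_2$ is an initial segment of $v$ or of $B$.
\end{Lem}

\begin{proof}
The first assertion is clear. Let $E>0$.

(A) Since $B$ is cyclically reduced, neither $\Gamma$ nor $C$ has a vertex of valence 1. The graph $\Gamma$ has rank 2, so its proper subgraph $C$ is a circle. The loop $B$ goes round it once, as $B$ is not a proper power. The description of $\Gamma$ follows.

(B) Take a maximal tree which omits one edge of $C$ and one edge of the attached arc or loop. The first of these edges gives the generator $B$, and the second gives $u_0$. The reduced path of $v$ crosses the second edge $n(W)$ times, and hence crosses every edge of the arc or loop $n(W)$ times. If there is a stem, the path runs along it once in each direction for every maximal power of $u_0$.

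(C) Follow the path of $v$ until it first leaves $C$, and continue until it first reaches a vertex that lies on $C$ or has been visited before. Let $v_1$ be the segment read so far. Let $v_2$ be an initial segment of $B$, or a shorter initial segment of $v$, leading to the same vertex. The loop $v_1v_2^{-1}$ traverses the attached arc or loop exactly once, so together with $B$ it generates $H$.
\end{proof}

\begin{Rem}
This turns Theorem \ref{thm:mixed} into a direct test on a given $v$. There are $O(|v|^2)$ candidates for $H$. For each of them, write $v$ in a basis $u_0,B$, if this is possible. At most two values of $l$ can occur in \eqref{eq:u0}, and each determines $W$. Lemma \ref{lem:words}(B) then gives $p,t,t'$, and only the $n(W)$ values of $s$ remain to be tried.
\end{Rem}

\subsection{The number of solvable parameters}

For comparison with the next theorem, the ball of radius $L$ in $F$ has about $3^L$ elements. The commutators in it, and likewise the products of two squares, number $3^{L/2}$ up to a polynomial factor; see Chakraborty, Choi and Nag \cite{CCN} for precise asymptotics.

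\begin{Thm}\label{thm:growth}
Fix a mixed case and a value of $\bar v$ as in Section \ref{sec:known}. The number of solvable $v$ over this value with $|v|\le L$ is $3^{L/\kappa+O(\log L)}$, where
\[
\kappa=\begin{cases}
2&\text{in the cases {\rm(3c), (4g)}, and in the case {\rm(2d)} with }k\ne0,\\
4&\text{in the cases {\rm(2d), (4c)} with }k=0,\\
2^{\nu+1}&\text{in the case {\rm(4c)} with }k=2^\nu k_0,\ k_0\text{ odd}.
\end{cases}
\]
\end{Thm}

\begin{proof}
\emph{Step 1: the upper bound.} Only $O(L)$ elements of $\langle B\rangle$ have length at most $L$. Write any other solvable $v$ as in \eqref{eq:u0}. Use the basis of Lemma \ref{lem:graph}(B) if $E>0$, and a basis chosen in advance for each of the finitely many $H$ with $E=0$. The length of $v$ in this basis is $O(L)$, and hence so are $n(W)$, $|i|$, $|l|$ and $|j'|$. By Lemma \ref{lem:words}(B), each $H$ accounts for at most $L^{O(1)}$ parameters $v$, uniformly in $H$.

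By Lemma \ref{lem:graph}(A), there are $O(E\,3^E)$ graphs with a given $E>0$. Indeed, such a graph is determined by a reduced word of length $E$, the points of attachment to $C$, and the length of the stem. By Lemma \ref{lem:graph}(B), it now suffices to prove
\begin{equation}\label{eq:kappa}
\min\{n(W),2\sigma\}\ge\kappa .
\end{equation}

For $\kappa=2$ this is clear. In the other cases $\varepsilon=-1$ and $w(u)=-1$. The homomorphism $\pi\to\ZZ$ with $\bar\alpha\mapsto0$, $\bar\beta\mapsto1$ sends $\bar u$ to an odd integer. Applying it to $\bar v=\bar u^{|W|_\su}$ shows that $2k$ is an odd multiple of $|W|_\su$.

If $k=0$, then $|W|_\su=0$. As $W$ begins and ends with $\su$, we get $n(W)\ge4$ and $\sigma\ge3$.

In the case (4c) with $k\ne0$, the integer $|W|_\su$ is a non-zero multiple of $2^{\nu+1}$, so $n(W)\ge\kappa$. By Lemma \ref{lem:words}(C), the reduced form of \eqref{eq:u0} contains no $u_0^{\pm3}$, whatever the value of $l$. Hence $2\sigma\ge n(W)$. This proves \eqref{eq:kappa}.

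\emph{Step 2: the lower bound.} We use the words of Example \ref{ex:words}. Centralisers of non-trivial elements of $F$ are cyclic. So a fixed element $\ne1$ has at least $3^{R-O(\log R)}$ conjugates by elements $g$ with $|g|\le R$ and $w(g)=1$.

In the cases (3c) and (4g), choose $u_1\ne1$ with $w(u_1)=1$ and $\bar u_1^2=\bar v$, and put $v_0=u_1^2$. In the case (2d) with $k\ne0$, put $v_0=\beta^{2k}$. By Theorem \ref{thm:mixed}, every conjugate $gv_0g^{-1}$ is solvable. If $w(g)=1$, it lies over $\bar v$, because the orientation-preserving subgroup of $\pi$ is abelian. Its length is at most $2|g|+O(1)$, which gives the bound for these cases.

In the cases (2d) and (4c) with $k=0$, take $v=uBu^{-2}B^\delta u$. Here $u$ is any reduced word with $w(u)=-1$ which begins with $\alpha^{-1}$ and ends with $\beta$. There is no cancellation, so $|v|=4|u|+8$ and $v$ determines $u$. This gives the bound with $\kappa=4$.

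In the case (4c) with $k\ne0$, take $v=(u^2B)^{\kappa/2}$ with $u=g\beta^{k_0}g^{-1}$. This is solvable, and it lies over $\bar\beta^{2k}$ since $\bar\beta^2$ is central. We have $|v|\le\kappa|g|+O(1)$, and $v$ determines $u$ by uniqueness of roots in $F$. The bound follows.
\end{proof}

\begin{Cor}\label{cor:quot}
Let $v_0$ be solvable in a mixed case, and let $K$ be any non-trivial normal subgroup of $F$. Then the coset $v_0K$ contains a non-solvable $v$ with $\bar v=\bar v_0$.
\end{Cor}

\begin{proof}
The normal subgroup $K\cap N$ contains $[K,N]$, so it is non-trivial. By a theorem of Grigorchuk \cite{Gr} (see also \cite{AC}), a non-trivial normal subgroup of the free group of rank 2 has exponential growth rate strictly greater than $\sqrt3$. The same then holds for the coset $v_0(K\cap N)$. By Theorem \ref{thm:growth}, the solvable parameters over $\bar v_0$ have growth rate at most $\sqrt3$.
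\end{proof}

Thus the derived equations of \cite{GKZ} fail to be sufficient over every mixed value of $\bar v$. Adding finitely many further conditions in proper quotients of $F$ cannot make them sufficient.

\section{Table for the mixed cases}\label{sec:table}

Table \ref{tbl} summarises Theorems \ref{thm:mixed} and \ref{thm:growth}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Case&$\delta$&$\varepsilon$&solutions&$\bar v$&$W$ in&$w(u)$&$\kappa$\\
\hline\hline
(2d)&$+$&$-$&non-faithful&$\bar\beta^{2k}$, $k\ne0$&$\W_+$&$-$&$2$\\
&&&&$1$&&&$4$\\
\hline
(3c)&$-$&$+$&non-faithful&$\bar\alpha^{2i}\bar\beta^{2k}$&$\W_-$&$+$&$2$\\
\hline
(4c)&$-$&$-$&faithful&$\bar\beta^{2k}$, $k=2^\nu k_0$, $k_0$ odd&$\W_-$&$-$&$2^{\nu+1}$\\
&&&&$1$&&&$4$\\
\hline
(4g)&$-$&$-$&non-faithful&$\bar\alpha^{2i}\bar\beta^{4k}$&$\W_-$&$+$&$2$\\
\hline
\end{tabular}
\medskip
\caption{The equation $xyx^{-\delta}y^{-1}=vB^{-1}v^{-1}B$ has a solution of the given kind exactly when $v=W(u,B)B^j$ with $n(W)$ even. The growth rate of these $v$ is $3^{1/\kappa}$.}\label{tbl}
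\end{table}

Some isolated examples in the literature are values of short words from Example \ref{ex:words}.
\begin{itemize}
\item The solvable parameter $v=\beta^2\alpha B\alpha^{-1}$ of the case (2d), listed in \cite[Section 7]{GKZ}, equals $u^2B^{-1}$ for $u=\beta^2\alpha^2\beta^{-1}$.
\item The parameter $\alpha B\alpha^{-2}B\alpha$ of \cite[Example 6.11]{GKZ} is the value of $W_+(1,1,0,3)$ at $(\alpha,B)$. The resulting solution is faithful because $w(\alpha)=1$. Replacing $\alpha$ by any $u$ with $w(u)=-1$ gives a parameter with a non-faithful solution.
\item The word $b^{-1}a^{-1}b^2ab^{-1}$ in the example of Comerford and Edmunds \cite[Section 4]{CE} is the value of $W_-(1,1,0,1)$ at $(b^{-1},a)$.
\end{itemize}
The data representing a solvable $v$ need not be unique. For instance, $W_+(0,k-1,0,s)=\su^k$ for every $s$ prime to $k$.

\end{document}
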